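# The Buchweitz–Flenner semiregularity theorem via Chern–Weil theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchweitz and Flenner proved that a semiregular coherent sheaf deforms along any family in which its Chern character stays of Hodge type. We give a short direct proof. The implicit function theorem produces a candidate deformation, and one Chern–Weil integral shows that it is integrable. The proof uses no cotangent complex, obstruction theory, versal deformation or Artin approximation. The same integral gives their smoothness criteria for algebraic manifolds and the corresponding results for arbitrary closed subspaces.

## 1. Introduction

Throughout, $X_0$ is a compact algebraic manifold of dimension $n$, that is, a smooth complete complex variety, not necessarily projective. We let $\pi:X\to S$ be a proper holomorphic submersion onto a ball, with central fibre $X_0$, and we shrink $S$ freely. The other fibres $X_s$ need not be algebraic. Parallel transport identifies $H^*(X_s,\mathbb C)$ with $H^*(X_0,\mathbb C)$.

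For a coherent sheaf $E_0$ on $X_0$, the semiregularity maps of [BF] are
$$\sigma_{p-1}:\operatorname{Ext}^2(E_0,E_0)\to H^{p+1}(X_0,\Omega^{p-1}),\qquad \xi\mapsto \frac{\operatorname{Tr}\big(\xi\cdot(-\operatorname{At}E_0)^{p-1}\big)}{(p-1)!},$$
with $\sigma_{-1}=0$. For $I\subseteq\{0,\dots,n\}$ put $\sigma_I=(\sigma_{p-1})_{p\in I}$. We omit the subscript when $I$ is the whole set. The main theorem is the following.

**Theorem A** (the semiregularity theorem, [BF, Theorem 5.1]). *Suppose that $\sigma_I$ is injective and that*
$$\operatorname{ch}_p(E_0)\in F^pH^{2p}(X_s,\mathbb C)\quad\text{for all } s\in S,\ p\in I.\tag{H}$$
*Then $E_0$ extends to an $S$-flat coherent sheaf $E$ on $X$. In particular, the parallel transport of $\operatorname{ch}_p(E_0)$ to $X_s$ equals $\operatorname{ch}_p(E|_{X_s})$, and so is algebraic.*

As in the proof in [BF], algebraicity on a non-algebraic fibre is understood through Chern characters of coherent sheaves. Condition (H) is the horizontality hypothesis of [BF]; see the remark at the end of §3.

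We also obtain the two companion results.

**Theorem B** ([BF, Theorem 7.3], for algebraic manifolds). *The base of the formal semiuniversal deformation of $E_0$ on $X_0$ has dimension at least $\dim\operatorname{Ext}^1(E_0,E_0)-\dim\ker\sigma$. It is smooth if $\sigma$ is injective.*

For a closed subspace $Z_0\subseteq X_0$ with ideal $J$, take $E_0=\mathcal O_{Z_0}$ and put $\tau_I=\sigma_I\circ\epsilon$. Here $\epsilon:T^2_{Z_0/X_0}(\mathcal O_{Z_0})\to\operatorname{Ext}^2(E_0,E_0)$ is the natural map recalled in §5.

**Theorem C** ([BF, Theorem 5.2], and [BF, Corollary 7.10] for algebraic manifolds).

1. *If $\tau_I$ is injective and* (H) *holds, then $Z_0$ extends to an $S$-flat closed subspace of $X$.*
2. *The Douady space of $X_0$ has dimension at least $\dim\operatorname{Hom}(J,\mathcal O_{Z_0})-\dim\ker\tau$ at $[Z_0]$. It is smooth there if $\tau$ is injective.*

### Previous proofs

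Bloch [Blo] treated local complete intersections. Buchweitz and Flenner construct Atiyah classes on non-reduced spaces from simplicial resolvents and the cotangent complex. They express obstructions through these classes and compare them with the Gauss–Manin connection. This lifts $E_0$ to all finite orders, and they conclude with a convergent versal deformation and Artin approximation.

Pridham [Pr] proved a stronger infinitesimal statement, valid for all square-zero extensions, using derived deformation theory and Goodwillie's theorem on cyclic homology. Perry [Pe] combines it with moduli stacks of complexes to obtain twisted, equivariant and noncommutative versions.

Bandiera, Lepri and Manetti [BLM] use Chern–Simons classes to lift $\sigma$ to an $L_\infty$-morphism, and deduce that it kills all obstructions. Their method is the closest to ours, but it keeps $X_0$ fixed and so does not give Theorem A.

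### What is new

The statements are known, and the contribution is the proof. Its idea is visible for a vector bundle. Let $K$ be the curvature of any connection, and let $R$ be its $(0,2)$-part on $X_s$. Modulo $F^p$ and terms quadratic in $R$,
$$\operatorname{tr}K^p\equiv p\operatorname{tr}\big(R\,(K^{1,1})^{p-1}\big).$$
Up to constants, the left side represents $\operatorname{ch}_p(E_0)$ whether or not the connection is integrable, and the right side is the formula for $\sigma_{p-1}$. So (H) forces $\sigma_I$ to kill the leading Taylor coefficient of $R$. In a suitable gauge that coefficient is harmonic, and injectivity of $\sigma_I$ gives $R=0$.

This argument is Proposition 3. It replaces the obstruction calculus of the earlier proofs, and it applies to a family that already converges. The proof of Theorem A occupies §§2–3 and uses no result of the papers above.

The tools are classical: Quillen's superconnections [Qu], Kuranishi's gauge [Ku] and the regularity argument of [KNS]. Wei [We] developed Kuranishi theory for superconnections on a fixed manifold. Pairing obstructions with families of closed forms appears in Clemens's work on submanifolds [Cl]. Lemma 4 is due to Block [Blk], and we include its proof. We do not treat the results of [BF] on singular ambient spaces or on general bases.

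### Standard facts used

Besides Serre duality, the Dolbeault lemma and the implicit function theorem, we use the following.

**(a)** Every coherent sheaf on $X_0$ has a finite resolution by algebraic vector bundles (GAGA and [Ha, Ex. III.6.8–6.9]). The Hodge–de Rham spectral sequence of $X_0$ degenerates at $E_1$ [De].

**(b)** Elliptic regularity, and the Hodge decomposition for elliptic complexes on a compact manifold. In a smooth family of such complexes the dimension of each harmonic space is upper semicontinuous. If it is constant, these spaces form a smooth vector bundle [Ko, Ch. 7].

**(c)** There is a smooth trivialisation $X=M\times S$ over $S$, where $M$ is the smooth manifold underlying $X_0$, in which every $\{x\}\times S$ is a complex submanifold [Vo, Prop. 9.5].

**(d)** Let $A\to B$ be a flat local homomorphism of noetherian local rings. If a bounded complex of finite free $B$-modules in degrees $\le0$ is exact in negative degrees modulo $\mathfrak m_A$, then its $H^0$ is $A$-flat (by induction from [Ma, Thm. 22.5]). Flatness of a coherent analytic sheaf is an open condition [Fr]. Chern characters are locally constant in flat families.

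## 2. Set-up

### Superconnections

Fix a resolution $(V,\delta)$ of $E_0$ as in (a), in degrees $\le 0$. On each $V^i$ choose a connection $\nabla$ with $\nabla^{0,1}=\bar\partial$. Consider the algebras of smooth forms
$$\mathcal A=A^\bullet(M,\operatorname{End}V)\ \supset\ L=A^{0,\bullet}(X_0,\operatorname{End}V).$$
They are graded by total degree, and products and brackets obey the Koszul sign rule. The differential $Q=[\bar\partial+\delta,\,\cdot\,]$ makes $L$ an elliptic complex with cohomology $\operatorname{Ext}^\bullet(E_0,E_0)$. Choose Hermitian metrics. Let $Q^*$ be the adjoint of $Q$, and let $\mathbf H^j\subset L^j$ be the harmonic space.

For $a\in\mathcal A^1$ put
$$\mathbb A_a=\nabla+\delta+a,\qquad K_a=\mathbb A_a^2=K_0+[\mathbb A_0,a]+a^2\in\mathcal A^2 .$$
We have the Bianchi identity $[\mathbb A_a,K_a]=0$, and the supertrace satisfies $d\operatorname{str}x=\operatorname{str}[\mathbb A_a,x]$. Hence $\operatorname{str}K_a^p$ is a closed $2p$-form, and
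$$\frac{d}{du}\operatorname{str}K_{ua}^p=p\,d\operatorname{str}(aK_{ua}^{p-1}).$$
Its cohomology class is therefore independent of $a$. Taking $a=-\delta$ gives the usual Chern–Weil forms of the $V^i$, so
$$[\operatorname{str}K_a^p]=p!\,(-2\pi i)^p\operatorname{ch}_p(E_0)\qquad\text{for every }a\in\mathcal A^1.\tag{1}$$

Since $(\bar\partial+\delta)^2=0$, we have $K_0=\Theta+(\nabla^{1,0})^2$, where
$$\Theta=[\nabla^{1,0},\bar\partial+\delta]\in A^{1,\bullet}(X_0,\operatorname{End}V).$$
Up to sign, $\Theta$ is the usual Dolbeault representative of the Atiyah class (see [LM, §2]). The definition of $\sigma$ thus reads
$$\sigma_{p-1}[r]=\pm\tfrac1{(p-1)!}\big[\operatorname{str}(r\,\Theta^{p-1})\big]\qquad(r\in L^2,\ Qr=0).\tag{2}$$

### The varying complex structure

Use (c) to regard the $X_s$ as complex structures on $M$. Then $T^{0,1}X=T^{0,1}X_s\oplus T^{0,1}S$. By integrability, the bracket of $\partial/\partial\bar s_j$ with a vertical $(0,1)$-field is again a vertical $(0,1)$-field. So $T^{0,1}X_s$ and its annihilator $\Lambda^{1,0}_s$ depend holomorphically on $s$.

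Let $F^q_s$ denote the forms, scalar or $\operatorname{End}V$-valued, having at least $q$ factors from $\Lambda_s^{1,0}$. These are ideals, they are preserved by $d$ and $[\mathbb A_a,\cdot\,]$ respectively, and $F_s^{n+1}=0$.

For small $s$, the bundle $\Lambda^{1,0}_s$ is complementary to $\Lambda^{0,1}_0$, so $\mathcal A=L\oplus F_s^1$. The projection $P_s:\mathcal A\to L$ is a smooth bundle map depending holomorphically on $s$. For $a\in L^1$ define
$$R(s,a)=P_sK_a=P_sK_0+P_s[\mathbb A_0,a]+a^2\in L^2 .$$
This measures the failure of $\mathbb A_a$ to be integrable on $X_s$. Note that $R(0,a)=Qa+a^2$.

**Lemma 1.** *For each class in $H^j(X_0,\Omega^q)$ there are closed $(q+j)$-forms $\beta_s\in F^q_s$, depending continuously on $s$ near $0$, such that the $(q,j)$-component of $\beta_0$ represents the class.*

*Proof.* The complexes $F_s^q$ and $A^\bullet(M)/F_s^q$ are filtered with Dolbeault complexes as quotients, so they are elliptic. Let $u(s)$ and $v(s)$ be the dimensions of their cohomology in degree $k=q+j$. The long exact sequence, degeneration and these filtrations give, in turn,
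$$u(s)+v(s)\ \ge\ b_k(M)=\sum_i h^{i,k-i}(X_0)\ \ge\ u(0)+v(0).$$
Both functions are upper semicontinuous, so both are constant near $0$. By (b), the harmonic $k$-forms of the complexes $F_s^q$ form a vector bundle.

By degeneration, the given class comes from $H^k(F_0^q)$. Take a harmonic representative $\beta_0$ there and extend it to a section of this bundle. ∎

## 3. Proof of Theorem A

### Step 1. A candidate deformation

For Theorem A, take $\eta=0$ in the next lemma. Other $\eta$ are needed only for the dimension bounds.

**Lemma 2.** *Let $\eta:S\to\mathbf H^1$ be holomorphic with $\eta(0)=0$. There is a family $a(s)\in\eta(s)+Q^*L^2$, smooth on $M\times S$ and holomorphic in $s$, such that*
$$a(0)=0,\qquad Q^*R(s,a(s))=0 .$$

*Proof.* Fix $k>\dim X+2$, and let a subscript $k$ denote completion in the Sobolev norm $W^{k,2}$. The map
$$S\times(Q^*L^2)_k\to(Q^*L^2)_{k-2},\qquad(s,b)\mapsto Q^*R(s,\eta(s)+b)$$
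is holomorphic and vanishes at $(0,0)$. Its derivative in $b$ there is $Q^*Q$, which is an isomorphism by the Hodge decomposition. The implicit function theorem gives a holomorphic solution $a=\eta+b$.

Since $Q^*a=0$ and $a$ is holomorphic in $s$, on $M\times S$ we have
$$\Big(QQ^*+Q^*P_s[\mathbb A_0,\cdot\,]-\sum_j\partial_{s_j}\partial_{\bar s_j}\Big)a=-Q^*(P_sK_0+a^2).$$
The operator on the left is linear of order two, with smooth coefficients. At $s=0$ it is a sum of Laplacians, so it is elliptic for small $s$.

If $a\in W^{l,2}_{\rm loc}$ with $l\ge k$, then the right side lies in $W^{l-1,2}_{\rm loc}$, and so $a\in W^{l+1,2}_{\rm loc}$. Hence $a$ is smooth. ∎

### Step 2. The candidate is integrable

Write $\mathbb A$, $K$, $R$ for $\mathbb A_{a(s)}$, $K_{a(s)}$, $R(s,a(s))$, and put $N=K-R\in F_s^1$. As $s\to0$, both $K$ and $N$ tend to $K_0$.

**Proposition 3.** *Assume* (H). *Suppose that $R=t^mr+O(t^{m+1})$ along a holomorphic arc $s=s(t)$ with $s(0)=0$. Then $r$ is harmonic and $\sigma_I[r]=0$.*

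*Proof.* The Bianchi identity gives $[\mathbb A,R]=-[\mathbb A,N]\in F^1_s$, so $P_s[\mathbb A,R]=0$. Also $Q^*R=0$. Dividing both equations by $t^m$ and letting $t\to0$ gives $Qr=0$ and $Q^*r=0$.

Let $p\in I$. We may assume $1\le p\le n-1$, since otherwise the target of $\sigma_{p-1}$ is zero. Take any class in $H^{n-p-1}(X_0,\Omega^{n-p+1})$, and let $\beta_s\in F_s^{n-p+1}$ be the closed forms given by Lemma 1.

The product of $\beta_s$ with any form in $F^p_s$ is zero. The form $\operatorname{str}N^p$ lies in $F_s^p$. By (1) and (H), the form $\operatorname{str}K^p$ lies in $F_s^p$ up to an exact form. Stokes' theorem therefore gives
$$0=\int_M\operatorname{str}(K^p-N^p)\wedge\beta_s=\sum_{i+j=p-1}\int_M\operatorname{str}(K^iRN^j)\wedge\beta_s .$$
Divide by $t^m$ and let $t\to0$. By cyclicity of the supertrace, and then by type,
$$0=\int_M\operatorname{str}(rK_0^{p-1})\wedge\beta_0=\int_M\operatorname{str}(r\,\Theta^{p-1})\wedge\beta_0^{\,n-p+1,\,n-p-1}.$$
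By (2) and Serre duality, $\sigma_{p-1}[r]=0$. ∎

If $\sigma_I$ is injective, such an $r$ is harmonic and exact, hence zero. So $R$ has no nonzero leading coefficient on any line through $0$. Therefore $R\equiv0$, which means that $K\in F_s^1$ for all $s$.

### Step 3. The sheaf

We use Block's graded version [Blk, §4] of the Koszul–Malgrange theorem. The proof follows [DK, §2.2].

**Lemma 4.** *Let $C$ be a finite-dimensional graded unital $\mathbb C$-algebra. Let $\omega$ be a smooth $C$-valued $(0,\bullet)$-form of total degree $1$ near $0\in\mathbb C^\ell$, with $(\bar\partial+\omega)^2=0$. Then near $0$ there is an invertible $C$-valued $(0,\bullet)$-form $g$ of total degree $0$ such that*
$$g^{-1}(\bar\partial+\omega)g=\bar\partial+\delta',$$
*where $\delta'$ is a holomorphic $C^1$-valued function with $\delta'^2=0$.*

*Proof.* Suppose inductively that $\omega$ does not involve $d\bar z_1,\dots,d\bar z_{j-1}$. The equation $\bar\partial\omega+\omega^2=0$ then shows that $\omega$ is holomorphic in $z_1,\dots,z_{j-1}$. Write $\omega=d\bar z_j\,B+\omega'$, with $B$ and $\omega'$ free of $d\bar z_j$. The function $B$ takes values in the degree-zero part of $\Lambda(d\bar z_{j+1},\dots,d\bar z_\ell)\otimes C$, which is a finite-dimensional algebra.

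Let $T$ be convolution with $1/(\pi z_j)$ in the variable $z_j$. Let $\chi(z_j)$ be a cut-off function with values in $[0,1]$, equal to $1$ near $0$ and supported in $|z_j|<\varepsilon$. The operator $f\mapsto T(\chi Bf)$ has norm $O(\varepsilon)$ on bounded continuous functions of $z_j$. For small $\varepsilon$, the Neumann series therefore solves
$$g+T(\chi Bg)=1,$$
with $g$ close to $1$ and hence invertible.

The solution depends smoothly on the other variables, and holomorphically on $z_1,\dots,z_{j-1}$, because the operator does. It satisfies $\partial g/\partial\bar z_j=-\chi Bg$. Regularity for $\partial/\partial\bar z_j$, applied to this equation and its derivatives in the other variables, shows that $g$ is smooth.

Conjugation by $g$ replaces $\omega$ with $g^{-1}(\bar\partial g+\omega g)$, which near $0$ does not involve $d\bar z_1,\dots,d\bar z_j$. After $\ell$ steps $\omega$ is a function $\delta'$, and $(\bar\partial+\delta')^2=0$ says that $\bar\partial\delta'=0$ and $\delta'^2=0$. ∎

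Pull $V$, $\nabla$ and $\delta$ back to $X=M\times S$, and regard $a$ as a form on $X$. Since $a$ is holomorphic in $s$, the superconnection $\nabla+\delta+a$ on $X$ has curvature
$$K+\sum_j ds_j\wedge\frac{\partial a}{\partial s_j}.$$
By Step 2, this lies in the ideal generated by the $(1,0)$-forms of $X$. So the $(0,\bullet)$-part $D$ of the superconnection satisfies $D^2=0$. It is an $\mathcal O_X$-linear differential on the sheaf $\mathscr A_X^{0,\bullet}(V)$ of smooth forms, and it restricts to $\bar\partial+\delta$ on $X_0$. Define
$$E=\mathcal H^0\big(\mathscr A_X^{0,\bullet}(V),D\big).$$

By Lemma 4 and the Dolbeault lemma, this complex is locally quasi-isomorphic to a bounded complex of finite free $\mathcal O_X$-modules in degrees $\le0$, with differential $\delta'$. Thus $E$ is locally the cokernel of a holomorphic matrix, and so is coherent.

Restricting $g$ to $X_0$ shows that the complex with differential $\delta'|_{X_0}$ is a local resolution of $E_0$. Consequently the map $E|_{X_0}\to E_0$ given by restriction of forms is an isomorphism. By (d), $E$ is $S$-flat along $X_0$, and hence everywhere after shrinking $S$. Its Chern character is then constant on the fibres. This proves Theorem A. ∎

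**Remark on (H).** In [BF] the hypothesis is phrased through sections $\alpha_p$ of $R^p\pi_*\Omega^p_{X/S}$ that satisfy $\alpha_p(0)=\operatorname{ch}_p(E_0)$ and lift to flat sections of $F^p$. The lift must be understood to pass through $\operatorname{ch}_p(E_0)$, which is exactly (H). This is automatic for a rational lift, and it is how the theorem is used and quoted, for example in [Pe].

An arbitrary complex lift would not suffice. Let $E_0$ be an ample line bundle on a K3 surface with holomorphic $2$-form $\omega\neq0$. On the smooth hypersurface of the Kuranishi space where $c_1(E_0)+\omega$ stays in $F^1$, its image $\alpha_1(s)$ is nonzero near $0$. But this class is not proportional to a rational one, so the very general fibre there has Picard number zero.

## 4. Proof of Theorem B

Take $S$ to be a ball in $\mathbf H^1$, and let $X=X_0\times S$ and $\eta(s)=s$. Then (H) holds for all $p$. Lemma 2 gives $a(s)=s+O(|s|^2)$, and $R=(\bar\partial+\delta+a)^2$.

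Let $U\subset\mathbf H^2$ be the kernel of $\sigma$. Let $Y\subset S$ be the reduced germ defined by $R(s)\perp U$. It is cut out by $\dim U$ holomorphic equations, so
$$\dim Y\ge\dim\mathbf H^1-\dim U.$$
By Proposition 3, a leading coefficient of $R$ along an arc in $Y$ lies in $U\cap U^\perp=0$. So $R$ vanishes on every such arc. By curve selection, its matrix entries at each point of $M$ vanish in $\mathcal O_{Y,0}$.

Put $A_k=\mathcal O_{Y,0}/\mathfrak m^k$. The Taylor expansion of $a$ gives elements $a_k\in L^1\otimes A_k$ with $(\bar\partial+\delta+a_k)^2=0$. Apply Step 3 on $X_0$, with the matrix algebra in Lemma 4 tensored with $A_k$. It shows that the sheaves
$$\mathcal H^0\big(\mathscr A^{0,\bullet}_{X_0}(V)\otimes A_k,\ \bar\partial+\delta+a_k\big)$$
form a compatible system of flat deformations of $E_0$.

A tangent vector $v\in T_0Y\subset\mathbf H^1$ gives the differential $\bar\partial+\delta+\varepsilon v$ over $\mathbb C[\varepsilon]/(\varepsilon^2)$. This complex is a shifted cone of $v$, so the corresponding self-extension of $E_0$ has class $\pm[v]$.

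The classifying map from the completion of $Y$ to the semiuniversal base is therefore injective on tangent spaces, and hence is a closed embedding. This gives the dimension bound. If $\sigma$ is injective, the bound equals the dimension of the tangent space $\operatorname{Ext}^1(E_0,E_0)$, so the base is smooth. ∎

## 5. Proof of Theorem C

Write $Z=Z_0$ and $\mathcal O=\mathcal O_{X_0}$. Choose the resolution of $\mathcal O_Z$ with $V^0=\mathcal O$, and choose $\nabla$ with $\nabla1=0$. Replace $L$ by the subalgebra of elements that kill the section $1$:
$$L'=A^{0,\bullet}\big(X_0,\operatorname{Hom}(V/V^0,V)\big).$$
This is an elliptic subcomplex. Since $V/V^0$ resolves $J[1]$, we have $H^j(L')=\operatorname{Ext}^{j-1}(J,\mathcal O_Z)$.

For $a\in L'^1$ we have $\mathbb A_a1=0$, and so $R(s,a)\in L'$. Thus Lemma 2 and Proposition 3 hold verbatim, with the adjoint and harmonic spaces of $L'$. A leading coefficient $r$ is now harmonic in $L'$, and $\sigma_I$ kills its image in $H^2(L)$. It remains to show that $[r]$ comes from $T^2$.

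**The map $\epsilon$.** The cotangent complex enters here only because it defines the domain of $\tau$. Let $\mathcal S\to\mathcal O_Z$ be a Tate resolution with $\mathcal S^0=\mathcal O$ and $\mathcal S^{-1}=V^{-1}$. This is a commutative dg algebra resolution, freely generated by vector bundles in negative degrees. It exists by (a).

Let $\mathcal I$ be the augmentation ideal of $\mathcal S\otimes\mathcal O_Z$. Then $\mathcal I\simeq J[1]\otimes^{\mathbf L}\mathcal O_Z$, the cotangent complex is $\mathcal I/\mathcal I^2$, and $T^2=\operatorname{Ext}^2_Z(\mathcal I/\mathcal I^2,\mathcal O_Z)$. We obtain an exact sequence
$$T^2\to\operatorname{Ext}^1(J,\mathcal O_Z)\to\operatorname{Ext}^2_Z(\mathcal I^2,\mathcal O_Z)\subseteq\operatorname{Hom}(\Lambda^2V^{-1},\mathcal O_Z).\tag{3}$$
The inclusion holds because $\mathcal I^2$ lies in degrees $\le-2$, with top term $\Lambda^2V^{-1}\otimes\mathcal O_Z$.

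By definition, $\epsilon$ regards a derivation of $\mathcal S$ as a linear map. It is therefore the first arrow of (3) followed by $H^2(L')\to H^2(L)$.

The second arrow is computed locally. One represents a class by a homomorphism $\ker(V^{-1}\to\mathcal O)\to\mathcal O_Z$, and evaluates it on the Koszul relations $\delta(u)v-\delta(v)u$, for $u,v\in V^{-1}$.

**Lemma 5.** *The class $[r]\in\operatorname{Ext}^1(J,\mathcal O_Z)$ of a leading coefficient lies in the image of $T^2$.*

*Proof.* Fix $x\in X_0$, and let hats denote completion at $x$. Define $\rho:\mathscr A^{0,\bullet}_x\to\widehat{\mathcal O}$ by discarding forms of positive degree, taking Taylor series and setting $\bar z=0$. This is a homomorphism of dg algebras extending $\mathcal O_x\to\widehat{\mathcal O}$. So $\rho(r)$ represents the completed germ of $[r]$.

Completion is faithfully flat. By (3), it therefore suffices to write each Koszul relation as $\delta w_0$, with $w_0\in\widehat V^{-2}$ and $\rho(r)w_0\in\widehat J$.

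Put $\delta_t=\rho(\delta+a(s(t)))$, viewed as a formal power series in $t$. Applying $\rho$ to $R=t^mr+O(t^{m+1})$ gives
$$\delta_t^2=t^m\rho(r)+O(t^{m+1}).$$
Hence $(\widehat V[t]/(t^m),\delta_t)$ is a complex. It is exact in negative degrees, because its reduction modulo $t$ is.

For $u,v\in V^{-1}_x$, the element $\kappa=\delta_t(u)v-\delta_t(v)u$ satisfies $\delta_t\kappa=0$. Therefore
$$\kappa=\delta_tw+t^my\qquad\text{for some } w\in\widehat V^{-2}[[t]],\ y\in\widehat V^{-1}[[t]].$$
Setting $t=0$ shows that $\delta w_0$ is the Koszul relation of $u$ and $v$. Applying $\delta_t$ and taking the coefficient of $t^m$ gives $\rho(r)w_0=-\delta y_0\in\widehat J$. ∎

By Proposition 3 and Lemma 5, every leading coefficient is the harmonic representative of a class in the image of $\ker\tau_I$.

For part 1 this image is zero, so $R\equiv0$, and Step 3 gives a flat extension $E$ of $\mathcal O_Z$. Since $D1=0$, the section $1$ extends to $E$. By Nakayama's lemma it generates $E$ near $X_0$. So $E$ is the structure sheaf of an $S$-flat closed subspace extending $Z$.

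For part 2, repeat §4 with $L'$ in place of $L$, and with $U$ the image of $\ker\tau$. The flat sheaves constructed there are generated by $1$, so they are embedded deformations of $Z$. The tangent space of the Douady space is $H^1(L')=\operatorname{Hom}(J,\mathcal O_Z)$, and $\dim U\le\dim\ker\tau$. The dimension bound and the smoothness statement follow as before. ∎
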